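# The two-scale transformation method: necessary and sufficient conditions, and degenerate cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann proved that two-scale convergence commutes with uniformly non-degenerate $C^1$ changes of variables $\psi_\varepsilon$ if $\varepsilon^{-1}(\psi_\varepsilon-\mathrm{id})$ and $D\psi_\varepsilon$ converge strongly two-scale to the data of a limit diffeomorphism. We determine exactly when his transformation rules hold. The rules for strong convergence and for gradients both hold if and only if the maps are uniformly locally bi-Lipschitz and $\psi_\varepsilon/\varepsilon$ converges two-scale modulo $\mathbb Z^N$. No convergence of derivatives is needed, and the limit map is automatically invertible. We also prove transformation rules and a homogenisation theorem without uniform bounds on $D\psi_\varepsilon$ or its inverse. These cover media with vanishing grains and clogging pores, under a moment condition whose exponent is sharp.

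## 1. Previous results

Peter [P] proposed to homogenise problems on non-periodic perforated domains by mapping them to periodic ones. Wiedemann [W1] justified this for $C^1$-diffeomorphisms $\psi_\varepsilon$ under the following assumptions.

1. $|D\psi_\varepsilon|\le C$ and $\det D\psi_\varepsilon\ge c>0$.
2. $|\psi_\varepsilon-\mathrm{id}|\le C\varepsilon$.
3. $\varepsilon^{-1}(\psi_\varepsilon-\mathrm{id})$ converges strongly two-scale to a periodic displacement $\psi_0(x,y)-y$.
4. Each $\psi_0(x,\cdot)$ is a $C^1$-diffeomorphism of the reference pore space into the unit cell.
5. $D\psi_\varepsilon$ converges strongly two-scale to $D_y\psi_0$.

He showed that weak two-scale convergence commutes with $\psi_\varepsilon$, and found the transformation rule for gradients [W1, Theorems 3.8–3.10]. He also transferred strong convergence [W1, Theorem 3.14] and homogenised problem (2) below. In the 2021 version, strong convergence is transferred from $L^p$ to $L^q$, $q<p$.

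The method is developed further in [W2, W3], and the transformation approach is applied to free boundary problems in [GPPW, E]. All versions known to me retain uniform non-degeneracy and strong convergence of $D\psi_\varepsilon$; see, for example, [W3, Assumption 2.1]. Contact of inclusions and changes of topology are explicitly excluded in the recent work [E]. Locally periodic two-scale convergence [Pt] addresses a different question, in which the period lattice itself varies.

The new results are as follows.

- **Theorem 1** gives necessary and sufficient conditions for the transformation rules. For the gradient rules and for strong convergence, it removes assumptions 2, 4 and 5, weakens 3, and replaces $C^1$ by Lipschitz.
- **Theorem 2** also removes assumption 1, and extends the rules to differential forms of every degree.
- **Theorem 3** proves the homogenisation theorem without assumptions 2, 4 and 5, and for degenerate cells.

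The main tool is the integration by parts behind the weak continuity of minors (Reshetnyak [R], Ball [B]), used in the fast variable only. This is a form of Murat–Tartar compensated compactness; see [V2] for another two-scale version. We treat stationary problems without surface terms.

## 2. Setting and results

### Two-scale convergence

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$ and $Y=[0,1)^N$. Functions on $\mathbb T$ are identified with periodic functions. Let $\Omega\subset\mathbb R^N$ be bounded and open, and let $E\subset\mathbb R^N$ be open and $\mathbb Z^N$-periodic, both nonempty. Put
$$Y^*=E/\mathbb Z^N,\qquad \hat Q=\Omega\times Y^*,\qquad U_\varepsilon=\Omega\cap\varepsilon E .$$
The parameter $\varepsilon$ runs through a null sequence. Functions and their derivatives are extended by zero outside their domains. The letter $B$ denotes a closed ball in $E$ of radius less than $1/2$.

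We use the unfolding operator [CDG, V1]:
$$x_\varepsilon=\varepsilon\lfloor x/\varepsilon\rfloor,\qquad T_\varepsilon u(x,y)=u(x_\varepsilon+\varepsilon y),\qquad x,y\in\mathbb R^N .$$
We write $u_\varepsilon\overset{2}{\rightharpoonup}u$, $u_\varepsilon\overset{2}{\to}u$ or $u_\varepsilon\overset{m}{\to}u$ if $T_\varepsilon u_\varepsilon\to u$ on $\mathbb R^N\times Y$ weakly in $L^p$, strongly in $L^p$ or in measure, respectively. For $1<p<\infty$, the first two are the usual weak and strong two-scale convergence.

Unfolding commutes with pointwise operations and, on $\mathbb R^N\times Y$, preserves integrals. Moreover,
$$T_\varepsilon u(x,y+n)=T_\varepsilon u(x+\varepsilon n,y)\qquad(n\in\mathbb Z^N). \tag{1}$$
Hence these convergences also hold with $Y$ replaced by any bounded set.

We have $\chi_{U_\varepsilon}\overset{2}{\to}\chi_{\hat Q}$. For $\phi\in C_c(\mathbb R^N\times\mathbb T)$, we have $\phi^\varepsilon:=\phi(\cdot,\cdot/\varepsilon)\overset{2}{\to}\phi$. Let $\rho_\delta$ be a standard mollifier. For bounded Borel $g$ of bounded support, Lebesgue's differentiation theorem gives
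$$R_\varepsilon g\overset{2}{\to}g,\qquad\text{where } R_\varepsilon g(x):=\int\rho_\varepsilon(x-x')\,g(x',x/\varepsilon)\,dx' .$$
We also use that weak convergence in $L^p$, $1\le p<\infty$, survives multiplication by a uniformly bounded sequence converging in measure.

### Transformations

Throughout, $\psi_\varepsilon:U_\varepsilon\to V_\varepsilon$ are homeomorphisms onto open subsets of a fixed bounded set. We assume that $\psi_\varepsilon$ and $\psi_\varepsilon^{-1}$ are locally Lipschitz, that $J_\varepsilon:=\det D\psi_\varepsilon>0$ a.e., and that $\psi_\varepsilon-\mathrm{id}\to0$ in measure. No rate is required. Write
$$\hat u_\varepsilon=u_\varepsilon\circ\psi_\varepsilon,\qquad K_\varepsilon=\max\{|D\psi_\varepsilon|,|(D\psi_\varepsilon)^{-1}|\},$$
with operator norms, and define the union of good cells
$$G_\varepsilon(B,M)=\{x\in\mathbb R^N:\ x_\varepsilon+\varepsilon B\subset\Omega,\ \ K_\varepsilon\le M\text{ a.e. on }x_\varepsilon+\varepsilon B\}.$$

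The sequence is **uniform** if $K_\varepsilon\le L$ a.e. for some $L$ and all small $\varepsilon$. It is **tight** if $(J_\varepsilon)$ is equi-integrable and
$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}|\Omega\setminus G_\varepsilon(B,M)|=0\quad\text{for every }B .$$
Uniform sequences are tight. Tight sequences may degenerate at the pore boundary in every cell, and throughout a vanishing fraction of the cells.

Our convergence hypothesis is the **phase condition**:

> **(P)** For $j=1,\dots,N$, the functions $g_{\varepsilon,j}=\exp(2\pi i\psi_{\varepsilon,j}/\varepsilon)$ on $U_\varepsilon$ converge strongly two-scale.

The limits have modulus $\chi_{\hat Q}$. They therefore equal $e^{2\pi i\theta_j}$ on $\hat Q$ for a measurable $\theta:\hat Q\to\mathbb T$. Set
$$\theta_x=\theta(x,\cdot),\qquad \Theta(x,y)=(x,\theta(x,y)),\qquad Y_x^*=\theta_x(Y^*),\qquad Q=\Theta(\hat Q),$$
using the representative from Lemma 5. The transformations of [W1] are uniform and satisfy (P), with $\theta=\psi_0 \bmod \mathbb Z^N$.

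### The characterisation

Fix $1<p<\infty$. In the following properties, "converges" means two-scale convergence in $L^p$ to some limit. No relation between the limits is prescribed.

- **(S)** For every sequence, $u_\varepsilon$ converges strongly iff $\hat u_\varepsilon$ does.
- **(W)** For every sequence, $u_\varepsilon$ converges weakly iff $\hat u_\varepsilon$ does.
- **(LG)** The equivalence in (W) holds whenever $\varepsilon\|\nabla u_\varepsilon\|_{L^p(V_\varepsilon)}$ is bounded.
- **(G)** For all $u_\varepsilon\in W^{1,p}_{\rm loc}(V_\varepsilon)$, $(u_\varepsilon,\nabla u_\varepsilon)$ converges weakly iff $(\hat u_\varepsilon,\nabla\hat u_\varepsilon)$ does.
- **(SG)** The same as (G), with strong convergence.

**Theorem 1.**

(a) *(S) and (G) both hold if and only if $(\psi_\varepsilon)$ is uniform and satisfies (P).*

(b) *For uniform sequences,*
$$\begin{aligned}
&\mathrm{(S)}\iff\mathrm{(LG)}\iff\mathrm{(G)}\iff\mathrm{(P)},\\
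&\mathrm{(W)}\iff\mathrm{(P)}\text{ holds and }J_\varepsilon\text{ converges strongly two-scale},\\
&\mathrm{(SG)}\iff\mathrm{(P)}\text{ holds and }D\psi_\varepsilon\text{ converges strongly two-scale}.
\end{aligned}$$
*In each case, limits of functions are related by $\hat u=u\circ\Theta$, and limits of gradients by $\hat\xi=(D_y\theta)^\top\,\xi\circ\Theta$.*

The three lines in (b) describe different classes; see Example A.

### Degenerate transformations

Call a sequence $v_\varepsilon$ on $U_\varepsilon$ *interior bounded* in $L^p$ if $T_\varepsilon v_\varepsilon$ is bounded in $L^p(\Omega\times B)$ for every $B$. Its *interior limit*, if it exists, is the weak limit in these spaces. Differential forms are unfolded coefficientwise, with $dx_j$ replaced by $dy_j$.

**Theorem 2.** *Let $(\psi_\varepsilon)$ be tight and satisfy (P), and let $1<p<\infty$.*

(a) *For a.e. $x$, $\theta_x$ is a locally bi-Lipschitz homeomorphism onto the open set $Y_x^*$, and $J:=\det D_y\theta>0$ a.e. Moreover, $\chi_{V_\varepsilon}\overset{2}{\to}\chi_Q$, and $J_\varepsilon\overset{2}{\rightharpoonup}J$ in $L^1$.*

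(b) *For measurable $u_\varepsilon$ on $V_\varepsilon$ and $u$ on $Q$, we have $u_\varepsilon\overset{m}{\to}u$ iff $\hat u_\varepsilon\overset{m}{\to}u\circ\Theta$.*

(c) *Let $\omega_\varepsilon$ be $k$-forms on $V_\varepsilon$, $0\le k\le N$, with $\omega_\varepsilon\overset{2}{\rightharpoonup}\omega$ in $L^p$ and $\varepsilon\|d\omega_\varepsilon\|_{L^p(V_\varepsilon)}\le C$. If $\psi_\varepsilon^*\omega_\varepsilon$ is interior bounded in $L^p$, then it has the interior limit $\theta_x^*\omega(x,\cdot)$.*

(d) *Let $l\in\{0,2\}$ and $(u_\varepsilon,\varepsilon^{l/2}\nabla u_\varepsilon)\overset{2}{\rightharpoonup}(u,\xi)$ in $L^p$. If $(\hat u_\varepsilon,\varepsilon^{l/2}\nabla\hat u_\varepsilon)$ is interior bounded in $L^p$, then it has the interior limit $(u\circ\Theta,\hat\xi)$, where $\hat\xi=(D_y\theta)^\top\xi\circ\Theta$. If $l=2$, then $\xi=\nabla_yu$ on $Q$.*

*If $l=0$, $E$ is connected and $D\psi_\varepsilon$ is interior bounded in $L^p$, then $\theta=y+\check\psi_0 \bmod\mathbb Z^N$ with $\check\psi_0(x,\cdot):E\to\mathbb R^N$ periodic and locally Lipschitz. In that case $u=\chi_Qu_0$ with $u_0\in W^{1,p}(\Omega)$, and*
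$$\xi=\nabla u_0+\nabla_yu_1\ \text{ on }Q,\qquad \hat\xi=\nabla u_0+\nabla_y\hat u_1\ \text{ on }\hat Q,\qquad \hat u_1=u_1\circ\Theta+\check\psi_0\cdot\nabla u_0,$$
*where $u_1(x,\cdot)\in W^{1,p}_{\rm loc}(Y_x^*)$.*

The last identity is Wiedemann's gradient rule. For uniform sequences, all the interior boundedness assumptions hold automatically. The cases $k=1$ and $k=N-1$ of (c) give the rules for fields with bounded $\varepsilon\operatorname{curl}$, and for Piola transforms of fluxes with bounded $\varepsilon\operatorname{div}$.

### Homogenisation

Let $l\in\{0,2\}$. Let $A_\varepsilon$ be uniformly bounded and uniformly coercive matrix fields on $V_\varepsilon$ with $A_\varepsilon\overset{m}{\to}A$. Let $f_\varepsilon\in L^2(V_\varepsilon)$ with $f_\varepsilon\overset{2}{\rightharpoonup}f$ in $L^2$. As in [W1], let $u_\varepsilon\in H^1(V_\varepsilon)$ solve
$$\int_{V_\varepsilon}\varepsilon^lA_\varepsilon\nabla u_\varepsilon\cdot\nabla v+u_\varepsilon v=\int_{V_\varepsilon}f_\varepsilon v\qquad\text{for all }v\in H^1(V_\varepsilon). \tag{2}$$

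Define spaces of pairs $(u,\xi)\in L^2(Q)^{1+N}$ as follows.

- $\mathcal W_2$ consists of the pairs with $\xi(x,\cdot)=\nabla_yu(x,\cdot)$ on $Y_x^*$ for a.e. $x$.
- $\mathcal W_0$ consists of the pairs with $u=u_0(x)$, $u_0\in W^{1,1}_{\rm loc}(\Omega)$, and $\xi=\nabla u_0+\nabla_yu_1$, where $u_1(x,\cdot)\in H^1_{\rm loc}(Y_x^*)$ for a.e. $x$.

The *smooth pairs* in these spaces are $(\phi,\nabla_y\phi)$ and $(\phi_0,\nabla\phi_0+\nabla_y\phi)$, respectively, with $\phi\in C_c^\infty(\Omega\times\mathbb T)$ and $\phi_0\in C_c^\infty(\mathbb R^N)$.

**Theorem 3.** *Assume (P), and let $E$ be connected if $l=0$. Assume one of the following.*

(i) *$(\psi_\varepsilon)$ is uniform, and $\Omega$ and $E$ have Lipschitz boundaries.*

(ii) *$(\psi_\varepsilon)$ is tight, $(1+|D\psi_\varepsilon|^2)/J_\varepsilon$ is interior bounded in $L^s$ for some $s>1$, and the smooth pairs are dense in $\mathcal W_l$.*

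*Then $(u_\varepsilon,\varepsilon^{l/2}\nabla u_\varepsilon)\overset{2}{\rightharpoonup}(u,\xi)$ in $L^2$, where $(u,\xi)\in\mathcal W_l$ is the unique solution of*
$$\int_QA\xi\cdot\zeta+uv=\int_Qfv\qquad\text{for all }(v,\zeta)\in\mathcal W_l. \tag{3}$$
*If $f_\varepsilon\overset{2}{\to}f$, the convergence is strong. For $l=0$, statement (ii) is false with $s=1$.*

Case (i) contains the setting of [W1], and (3) is then the limit problem found there. The density assumption in (ii) concerns only the limit geometry. Conditions of this kind are customary for degenerate equations [Z], and we verify it for a clogging medium in Example B.

## 3. Proof of Theorem 2

For an increasing multi-index $I$, write $dh^I=dh_{i_1}\wedge\dots\wedge dh_{i_m}$. We use the standard fact that pull-back by a locally bi-Lipschitz homeomorphism commutes with the weak exterior derivative.

**Lemma 4.**

(a) *Let $h$ be a locally bi-Lipschitz homeomorphism defined near the closure of the open ball $B_t(y)$, with $|(Dh)^{-1}|\le M$ on that ball. Then $h(B_t(y))\supset B_{t/M}(h(y))$.*

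(b) *Let $h,\tilde h:B\to\mathbb R^N$ be $M$-Lipschitz, $M\ge1$, and let $\eta\in C_c^\infty(\operatorname{int}B)$. For a $k$-form $\alpha$ and $|I|=N-k$,*
$$\Big|\int_B\eta\,\alpha\wedge(dh^I-d\tilde h^I)\Big|\le C_\eta M^N\|h-\tilde h\|_{C(B)}\big(\|\alpha\|_{L^1(B)}+\|d\alpha\|_{L^1(B)}\big).$$

*Proof.* (a) Let $z$ be a point outside $h(B_t(y))$ nearest to $h(y)$. Then $z\in h(\partial B_t(y))$. The map $h^{-1}$ is $M$-Lipschitz on the ball of radius $|z-h(y)|$ about $h(y)$. Hence $t\le M|z-h(y)|$.

(b) For smooth maps, $dh^I-d\tilde h^I$ is a sum of $N-k$ terms $\pm d((h_i-\tilde h_i)\gamma)$. Here each $\gamma$ is a product of $N-k-1$ differentials of components of $h$ and $\tilde h$. Integrate by parts. The Lipschitz case follows by mollification and dominated convergence. ∎

For a ball $B$ with centre $b$, define the blow-up
$$F_\varepsilon(x,y)=\varepsilon^{-1}\big(\psi_\varepsilon(x_\varepsilon+\varepsilon y)-\psi_\varepsilon(x_\varepsilon+\varepsilon b)\big),\qquad y\in B,$$
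whenever $x_\varepsilon+\varepsilon B\subset\Omega$. Then $D_yF_\varepsilon=T_\varepsilon D\psi_\varepsilon$.

**Lemma 5.** *The map $\theta$ has a Borel representative such that every $\theta_x$ is locally bi-Lipschitz and $J>0$ a.e. In the uniform case, $|D_y\theta|,|(D_y\theta)^{-1}|\le L$.*

*Let $F(x,\cdot):B\to\mathbb R^N$ be the continuous lift of $\theta_x-\theta_x(b)$ that vanishes at $b$. Put $\delta_\varepsilon(x)=\|F_\varepsilon(x,\cdot)-F(x,\cdot)\|_{C(B)}$. Then $\chi_{G_\varepsilon(B,M)}\delta_\varepsilon\to0$ in measure on $\Omega$ for every $M$.*

*Proof.* By (P), every subsequence has a further subsequence along which
$$T_\varepsilon g_{\varepsilon,j}(x,\cdot)\to e^{2\pi i\theta_j(x,\cdot)}\quad\text{in }L^1_{\rm loc}(E)$$
for a.e. $x\in\Omega$ and all $j$. Fix such a subsequence and such an $x$.

Suppose that $x\in G_\varepsilon(B,M)$ for infinitely many $\varepsilon$, and restrict to these $\varepsilon$. The functions $T_\varepsilon g_{\varepsilon,j}(x,\cdot)$ are $2\pi M$-Lipschitz on $B$. They therefore converge uniformly, and $\theta_x$ has a continuous representative on $B$. The maps $F_\varepsilon(x,\cdot)$ are $M$-Lipschitz, vanish at $b$, and satisfy
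$$T_\varepsilon g_{\varepsilon,j}(x,y)=T_\varepsilon g_{\varepsilon,j}(x,b)\,e^{2\pi iF_{\varepsilon,j}(x,y)} .$$
By Arzelà–Ascoli and uniqueness of lifts, $\delta_\varepsilon(x)\to0$. In particular, $F(x,\cdot)$ is $M$-Lipschitz.

Lemma 4(a) and injectivity give $|F_\varepsilon(x,y)-F_\varepsilon(x,y')|\ge|y-y'|/M$ on the concentric ball $\frac13B$. This inequality passes to $F$. Lemma 4(b) with $\alpha=1$ shows that the determinants converge in distributions, so $J(x,\cdot)\ge M^{-N}$ on $B$.

By Fatou's lemma, the points of $\Omega$ that belong to only finitely many $G_\varepsilon(B,M)$ have measure at most $\liminf_\varepsilon|\Omega\setminus G_\varepsilon(B,M)|$. By tightness, the preceding argument thus applies to a.e. $x$, with some $M=M(x,B)$. In the uniform case we can take $M=L$.

Cover $E$ by the interiors of countably many balls $\frac13B$. The continuous representative of $e^{2\pi i\theta_j(x,\cdot)}$ is the pointwise limit of its mollifications in $y$, so it can be chosen jointly Borel. On the exceptional null set of $x$, put $\theta_x=\mathrm{id}$.

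Finally, $\chi_{G_\varepsilon(B,M)}\delta_\varepsilon\to0$ a.e. along a subsequence of every subsequence. This is convergence in measure. ∎

The next lemma replaces the strong convergence of $D\psi_\varepsilon$.

**Lemma 6.** *Let $\eta\in C_c^\infty(\operatorname{int}B)$, regarded also as a function on $\mathbb T$. Let $Z\subset\Omega$ be a measurable set such that $F(x,\cdot)$ is $M_0$-Lipschitz on $B$ for all $x\in Z$. There are uniformly bounded functions $\phi_\varepsilon$ on $U_\varepsilon$, with $\phi_\varepsilon\overset{m}{\to}\phi:=\chi_Z(x)\eta(y)$, that have the following property.*

*If $\omega_\varepsilon$ are $k$-forms on $V_\varepsilon$ with $\varepsilon\|d\omega_\varepsilon\|_{L^p}\le C$, and $\alpha_\varepsilon:=T_\varepsilon\psi_\varepsilon^*\omega_\varepsilon\rightharpoonup\alpha$ in $L^p(\Omega\times B)$, then for $|I|=N-k$,*
$$\int_{U_\varepsilon}\phi_\varepsilon\,\psi_\varepsilon^*\omega_\varepsilon\wedge d\psi_\varepsilon^I\ \longrightarrow\ \int_Z\Big(\int_B\eta\,\alpha\wedge d_y\theta^I\Big)dx. \tag{4}$$

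*Proof.* Let $p'=p/(p-1)$. For fixed $M$, the function $\chi_{Z\cap G_\varepsilon(B,M)}\delta_\varepsilon$ is bounded by $M+M_0$. By Lemma 5, it tends to zero in $L^{p'}$. Choose $M_\varepsilon\ge\max\{1,M_0\}$ tending to infinity so slowly that, with $G_\varepsilon=G_\varepsilon(B,M_\varepsilon)$,
$$M_\varepsilon^{3N}\|\chi_{Z\cap G_\varepsilon}\delta_\varepsilon\|_{L^{p'}}\to0. \tag{5}$$
Tightness gives $|\Omega\setminus G_\varepsilon|\to0$.

Let $a_\varepsilon$ be the average of $\chi_{Z\cap G_\varepsilon}$ on each cell $\varepsilon(n+Y)$. Then $0\le a_\varepsilon\le1$ and $a_\varepsilon\to\chi_Z$ in $L^1$. The balls $\varepsilon(n+B)$ are disjoint, so we may define
$$\phi_\varepsilon(\varepsilon n+\varepsilon y)=a_\varepsilon(\varepsilon n)\,\eta(y)\qquad(n\in\mathbb Z^N,\ y\in B),$$
and $\phi_\varepsilon=0$ elsewhere. By (1), $\phi_\varepsilon\overset{m}{\to}\phi$.

Unfolded functions are constant in $x$ on each cell. Hence the left side of (4) equals
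$$\int_{Z\cap G_\varepsilon}\Big(\int_B\eta\,\alpha_\varepsilon\wedge d_yF_\varepsilon^I\Big)dx. \tag{6}$$
On $G_\varepsilon\times B$ we have $d_y\alpha_\varepsilon=\varepsilon T_\varepsilon\psi_\varepsilon^*d\omega_\varepsilon$. On the corresponding balls,
$$|\psi_\varepsilon^*d\omega_\varepsilon|\le CM_\varepsilon^N\,|d\omega_\varepsilon|\circ\psi_\varepsilon\qquad\text{and}\qquad J_\varepsilon\ge M_\varepsilon^{-N}.$$
A change of variables gives $\|d_y\alpha_\varepsilon\|_{L^p(G_\varepsilon\times B)}\le CM_\varepsilon^{2N}$.

By Lemma 4(b) and Hölder's inequality, replacing $F_\varepsilon$ by $F$ in (6) causes an error of at most a constant times the quantity in (5). After this replacement we can pass to the limit, because $\chi_{Z\cap G_\varepsilon}\eta\,d_yF^I\to\chi_Z\eta\,d_y\theta^I$ strongly in $L^{p'}$. ∎

For each $B$, the admissible sets $Z$ exhaust $\Omega$ as $M_0\to\infty$, and their measurable subsets are again admissible. The test functions $\chi_Z\eta$ therefore suffice to identify limits a.e. on $\hat Q$.

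### Proof of (a)

By the Dunford–Pettis theorem, $T_\varepsilon J_\varepsilon$ is weakly precompact in $L^1$. Its limit points vanish outside $\hat Q$. Lemma 6 with $k=0$ and $\omega_\varepsilon=1$ identifies each of them as $J$.

For $\varphi\in C_c(\mathbb R^N\times\mathbb T)$, condition (P) and the convergence $\psi_\varepsilon-\mathrm{id}\to0$ give
$$\varphi^\varepsilon\circ\psi_\varepsilon\overset{m}{\to}\varphi\circ\Theta. \tag{7}$$
Consequently,
$$\int_{V_\varepsilon}\varphi^\varepsilon=\int_{U_\varepsilon}J_\varepsilon\,\varphi^\varepsilon\circ\psi_\varepsilon\longrightarrow\int_{\hat Q}J\,\varphi\circ\Theta. \tag{8}$$
For $\varphi\ge0$, the limit is at most $\int_{\mathbb R^N\times\mathbb T}\varphi$. Take products $\varphi=a(x)\beta(y)$, with $\beta$ in a countable dense set of nonnegative continuous functions. By the area formula, for a.e. $x$ and all continuous $\beta\ge0$,
$$\int_{\mathbb T}\beta(z)\,\#\theta_x^{-1}(z)\,dz=\int_{Y^*}J(x,y)\,\beta(\theta_x(y))\,dy\le\int_{\mathbb T}\beta .$$
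So almost every point has at most one preimage. The map $\theta_x$ is open, by invariance of domain. Two preimages of one point would therefore produce an open set of points with two preimages. Hence $\theta_x$ is injective.

After a modification on a null set of $x$, $\Theta$ is an injective Borel map. Its image $Q$ and its inverse are Borel, by the Lusin–Souslin theorem. We have
$$\int_Qv=\int_{\hat Q}J\,v\circ\Theta, \tag{9}$$
so $\Theta$ and $\Theta^{-1}$ preserve null sets. Now (8) says that $\chi_{V_\varepsilon}\overset{2}{\rightharpoonup}\chi_Q$. The norms converge as well, so the convergence is strong. In particular, every two-scale limit of functions on $V_\varepsilon$ vanishes outside $Q$.

### Proof of (b)

We claim that, for measurable $D_\varepsilon\subset U_\varepsilon$,
$$|D_\varepsilon|\to0\iff|\psi_\varepsilon(D_\varepsilon)|\to0. \tag{10}$$
The forward implication is equi-integrability. For the converse, cover a compact set $K\subset Y\cap E$ by finitely many balls $B_i$. Unfolding gives
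$$|\{x\in U_\varepsilon:J_\varepsilon<M^{-N}\}|\le\sum_i|\Omega\setminus G_\varepsilon(B_i,M)|+|\Omega|\,|(Y\cap E)\setminus K|+o(1).$$
The upper limit of the right side is arbitrarily small if we choose first $K$ and then $M$. The rest of $D_\varepsilon$ has measure at most $M^N|\psi_\varepsilon(D_\varepsilon)|$. This proves (10).

Given $u$, choose $\varphi_n\in C_c(\mathbb R^N\times\mathbb T)$ with $\varphi_n\to u$ a.e. on $Q$. Then $\varphi_n\circ\Theta\to u\circ\Theta$ a.e. on $\hat Q$. By (a), (7) and a diagonal argument, there are functions $v_\varepsilon$ on $V_\varepsilon$ with $v_\varepsilon\overset{m}{\to}u$ and $\hat v_\varepsilon\overset{m}{\to}u\circ\Theta$. By (10), $u_\varepsilon-v_\varepsilon\to0$ in measure iff $\hat u_\varepsilon-\hat v_\varepsilon\to0$ in measure. This proves (b).

### Proof of (c)

Let $\alpha$ be a weak limit point of $T_\varepsilon\psi_\varepsilon^*\omega_\varepsilon$ in $L^p(\Omega\times B)$. With $\phi_\varepsilon$ from Lemma 6,
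$$\int_{V_\varepsilon}(\phi_\varepsilon\circ\psi_\varepsilon^{-1})\,\omega_\varepsilon\wedge dz^I=\int_{U_\varepsilon}\phi_\varepsilon\,\psi_\varepsilon^*\omega_\varepsilon\wedge d\psi_\varepsilon^I .$$
By (b), the bounded functions $\phi_\varepsilon\circ\psi_\varepsilon^{-1}$ converge two-scale in measure to $\phi\circ\Theta^{-1}$. Pass to the limit, using (9) on the left and (4) on the right:
$$\int_Z\int_B\eta\,\theta_x^*\omega\wedge d_y\theta^I=\int_Z\int_B\eta\,\alpha\wedge d_y\theta^I .$$
Thus $(\alpha-\theta_x^*\omega)\wedge d_y\theta^I=0$ a.e. for every $I$. Since $J>0$, the forms $d_y\theta^I$ are a basis of the $(N-k)$-forms. Hence $\alpha=\theta_x^*\omega$.

### Proof of (d)

We need a local version of the standard compactness theorem. The argument is that of [CDG].

**Lemma 7.** *Let $E$ be connected. If $v_\varepsilon\in W^{1,p}_{\rm loc}(U_\varepsilon)$ and $(v_\varepsilon,\nabla v_\varepsilon)$ has the interior limit $(v,\zeta)$, then $v=v_0(x)\in W^{1,p}(\Omega)$ and $\zeta=\nabla v_0+\nabla_yv_1$, with $v_1(x,\cdot)\in W^{1,p}_{\rm loc}(Y^*)$.*

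*Proof.* Fix a ball $B_0$, and let $m_\varepsilon(x)$ be the mean of $T_\varepsilon v_\varepsilon(x,\cdot)$ over it. Put $w_\varepsilon=(T_\varepsilon v_\varepsilon-m_\varepsilon)/\varepsilon$. On compact subsets of $\Omega\times E$, we have $\nabla_yw_\varepsilon=T_\varepsilon\nabla v_\varepsilon$ for small $\varepsilon$.

Poincaré's inequality on smooth connected sets compactly contained in $E$ bounds $w_\varepsilon$ in $L^p_{\rm loc}(\Omega\times E)$. Thus $v=v_0(x)$ is the weak limit of $m_\varepsilon$. Along a subsequence, $w_\varepsilon\rightharpoonup w$ with $\nabla_yw=\zeta$. By (1),
$$w_\varepsilon(x,y+e_j)-w_\varepsilon(x+\varepsilon e_j,y)=\frac{m_\varepsilon(x+\varepsilon e_j)-m_\varepsilon(x)}{\varepsilon}.$$
In the distributional limit, $w(x,y+e_j)-w(x,y)=\partial_jv_0(x)$. So $v_1=w-y\cdot\nabla v_0$ is periodic.

Fix a smooth connected open set $O\Subset E$ containing $B_0$ and all $B_0+e_j$. For $a\in\mathbb R^N$ and periodic $h$, Poincaré's inequality for $a\cdot y+h$ gives
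$$|a|\le C\|a+\nabla h\|_{L^p(O)}. \tag{11}$$
Hence $\nabla v_0\in L^p(\Omega)$. ∎

Now apply (c) to the $0$-forms $u_\varepsilon$ and to the closed $1$-forms $\varepsilon^{l/2}du_\varepsilon$. This gives the stated interior limits.

If $l=2$, the identity $\nabla_yT_\varepsilon\hat u_\varepsilon=\varepsilon T_\varepsilon\nabla\hat u_\varepsilon$ gives $\hat\xi=\nabla_y(u\circ\Theta)$. By the chain rule, $\xi=\nabla_yu$.

If $l=0$, Lemma 7 gives $u\circ\Theta=u_0(x)$ and $\hat\xi=\nabla u_0+\nabla_y\hat u_1$. For the particular sequence $u_\varepsilon(z)=z_j$, this reads $\nabla_y\theta_j=e_j+\nabla_y\check\psi_{0,j}$ with $\check\psi_{0,j}$ periodic. Adjusting a constant for each $x$ gives $\theta=y+\check\psi_0 \bmod\mathbb Z^N$. For a general sequence, define $u_1$ by $u_1\circ\Theta=\hat u_1-\check\psi_0\cdot\nabla u_0$. Then
$$(D_y\theta)^\top(\nabla_yu_1)\circ\Theta=\hat\xi-(D_y\theta)^\top\nabla u_0 ,$$
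so $\xi=\nabla u_0+\nabla_yu_1$. This completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 1

In Steps 1–5, the sequence $(\psi_\varepsilon)$ is uniform. The properties extend to complex-valued functions by taking real and imaginary parts.

We use the following observation. If linear maps send weakly convergent sequences to weakly convergent sequences, then they send weakly null sequences to weakly null sequences. To see this, multiply the $n$-th term by $(-1)^n$.

**Step 1: (P) implies (S), (LG) and (G).** By Vitali's theorem, $u_\varepsilon\overset{2}{\to}u$ iff $u_\varepsilon\overset{m}{\to}u$ and $|u_\varepsilon|^p$ is equi-integrable. Since $L^{-N}\le J_\varepsilon\le L^N$, equi-integrability transfers in both directions. So Theorem 2(b) gives (S).

The norms of functions and of gradients are uniformly equivalent in the two coordinate systems. Theorem 2(c) gives the forward implications in (LG) and (G), with the stated limits. For the converses, extract weakly convergent subsequences on $V_\varepsilon$. The forward implications determine their limits uniquely.

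**Step 2: (S) implies (P).** Taking $\hat u_\varepsilon=1$ shows that $\chi_{V_\varepsilon}$ converges strongly. Then so does $\chi_{V_\varepsilon}e^{2\pi iz_j/\varepsilon}$, and hence so does its transform $g_{\varepsilon,j}$.

**Step 3: each of (LG) and (G) implies (P).** Fix $j$ and write $g_\varepsilon=g_{\varepsilon,j}$. Let $\mathcal C$ be the class of weakly two-scale convergent sequences $\hat w_\varepsilon$ of Lipschitz functions with compact support in $U_\varepsilon$ and $|\hat w_\varepsilon|+\varepsilon|\nabla\hat w_\varepsilon|\le C$. We claim that, for sequences in $\mathcal C$, the numbers
$$I_\varepsilon(\hat w_\varepsilon):=\int_{U_\varepsilon}J_\varepsilon\hat w_\varepsilon\bar g_\varepsilon=\int_{V_\varepsilon}w_\varepsilon e^{-2\pi iz_j/\varepsilon}=\frac1{2\pi i}\int_{V_\varepsilon}\varepsilon\,\partial_jw_\varepsilon\,e^{-2\pi iz_j/\varepsilon}$$
converge.

Under (LG), use the middle expression. Under (G), note that $(\varepsilon\hat w_\varepsilon,\varepsilon\nabla\hat w_\varepsilon)$ converges weakly, because $T_\varepsilon(\varepsilon\nabla\hat w_\varepsilon)=\nabla_yT_\varepsilon\hat w_\varepsilon$. Then use the last expression. By the observation above, $I_\varepsilon(\hat w_\varepsilon)\to0$ if $\hat w_\varepsilon\overset{2}{\rightharpoonup}0$.

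From any subsequence, extract a further one with $g_\varepsilon\overset{2}{\rightharpoonup}g$. On $\hat Q$ we have $|g|\le1$ and $|\nabla_yg|\le2\pi L$. Choose the representative of $g$ that is continuous in $y\in E$, and put $r_\varepsilon=R_\varepsilon g$. Then $r_\varepsilon\overset{2}{\to}g$ and $|r_\varepsilon|\le1$, and $\varepsilon|\nabla r_\varepsilon|\le C$ on $U_\varepsilon$.

Let $0\le\phi\in C_c^\infty(\hat Q)$. Set $\hat w_\varepsilon=\phi^\varepsilon(g_\varepsilon-r_\varepsilon)$ along the subsequence, and $\hat w_\varepsilon=0$ for the other $\varepsilon$. This is a weakly null sequence in $\mathcal C$. Since $|g_\varepsilon|=1\ge|r_\varepsilon|$ on $U_\varepsilon$,
$$\frac{L^{-N}}2\int\phi^\varepsilon|g_\varepsilon-r_\varepsilon|^2\le\int J_\varepsilon\phi^\varepsilon\big(1-\operatorname{Re}(r_\varepsilon\bar g_\varepsilon)\big)=\operatorname{Re}I_\varepsilon(\hat w_\varepsilon)\to0 .$$
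As $\phi$ is arbitrary, $g_\varepsilon\overset{2}{\to}g$ along the subsequence. Repeating this for each $j$, we obtain (P) along a subsequence of every subsequence.

Along such a subsequence, Theorem 2(a) gives $I_\varepsilon(\phi^\varepsilon)\to\int_{\hat Q}\phi J\bar g$. But $I_\varepsilon(\phi^\varepsilon)$ converges along the whole sequence. So $J\bar g$ does not depend on the subsequence. Since $J>0$ and $|g|=1$ on $\hat Q$, neither does $g$. This proves (P).

**Step 4: property (W).** Assume (P). Theorem 2(c) with $k=N$, and the subsequence argument of Step 1, give
$$u_\varepsilon\overset{2}{\rightharpoonup}u\iff J_\varepsilon\hat u_\varepsilon\overset{2}{\rightharpoonup}J\,u\circ\Theta .$$
If $J_\varepsilon$ converges strongly, its limit is $J$. We may then multiply or divide by $J_\varepsilon$, and (W) follows.

Conversely, (W) implies (LG), hence (P). The bounded sequence $\hat u_\varepsilon=J_\varepsilon-\chi_{U_\varepsilon}R_\varepsilon J$ is weakly null. So $u_\varepsilon$ is weakly null, and $\int J_\varepsilon\hat u_\varepsilon=\int u_\varepsilon\to0$. Also $\int(R_\varepsilon J)\hat u_\varepsilon\to0$. Subtracting gives $\|\hat u_\varepsilon\|_{L^2}\to0$, that is, $J_\varepsilon\overset{2}{\to}J$.

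**Step 5: property (SG).** Sufficiency follows from (S) and the identity $\nabla\hat u_\varepsilon=(D\psi_\varepsilon)^\top(\nabla u_\varepsilon)\circ\psi_\varepsilon$.

Conversely, assume (SG) and take $\hat u_\varepsilon=x_1$. Then $\nabla u_\varepsilon$ converges strongly, and $|\nabla u_\varepsilon|\ge1/L$ on $V_\varepsilon$. Hence $\chi_{V_\varepsilon}=\min\{1,L|\nabla u_\varepsilon|\}$ converges strongly. We may therefore apply (SG) to $u_\varepsilon=z_j$ and to $u_\varepsilon=\varepsilon e^{2\pi iz_j/\varepsilon}$. It follows that $\nabla\psi_{\varepsilon,j}$ and $g_{\varepsilon,j}\nabla\psi_{\varepsilon,j}$ converge strongly. Since $|\nabla\psi_{\varepsilon,j}|\ge1/L$ on $U_\varepsilon$, so does $g_{\varepsilon,j}$. This proves (b).

**Step 6: (S) and (G) imply uniformity.** This step is a simple instance of the classical link between Sobolev isomorphisms and bi-Lipschitz maps [VG].

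For small $\varepsilon$, composition with $\psi_\varepsilon$ and with $\psi_\varepsilon^{-1}$ must be uniformly bounded on compactly supported Lipschitz functions, both in $L^p$ and in $W^{1,p}$. Otherwise, rescaling would give a sequence that tends to zero in norm on one side and is unbounded on the other.

The $L^p$ bounds give $C^{-1}\le J_\varepsilon\le C$. For fixed $\varepsilon$, insert $u=n^{-1}\beta(z)e^{inz_j}$, with $\beta\in C_c^\infty(V_\varepsilon)$, into the $W^{1,p}$ bound. Letting $n\to\infty$ gives
$$\int_{U_\varepsilon}|\hat\beta|^p|\nabla\psi_{\varepsilon,j}|^p\le C\int_{U_\varepsilon}|\hat\beta|^pJ_\varepsilon .$$
Thus $|D\psi_\varepsilon|\le C$, and Cramer's rule bounds its inverse. Together with (b), this proves (a). ∎

## 5. Proof of Theorem 3

The coefficients of the transformed equation need not converge strongly, so the proof in [W1] is not available. We take compactness from the reference domain and pass to the limit in the physical domain.

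**Step 1: compactness.** Testing (2) with $u_\varepsilon$ bounds $(u_\varepsilon,\varepsilon^{l/2}\nabla u_\varepsilon)$ in $L^2$. Let $(u,\xi)$ be a weak two-scale limit point. We have
$$|\hat u_\varepsilon|+\varepsilon^{l/2}|\nabla\hat u_\varepsilon|\le\Big(\frac{1+|D\psi_\varepsilon|^2}{J_\varepsilon}\Big)^{1/2}\Big(J_\varepsilon\,\big(|u_\varepsilon|^2+\varepsilon^l|\nabla u_\varepsilon|^2\big)\circ\psi_\varepsilon\Big)^{1/2}.$$
The moment bound in (ii) also holds in case (i). By Hölder's inequality, the left side is interior bounded in $L^p$ for $p=2s/(s+1)>1$. The same estimate for the coordinate functions $z_j$, with $l=0$, shows that $D\psi_\varepsilon$ is interior bounded in $L^p$. Theorem 2(d) gives $(u,\xi)\in\mathcal W_l$.

**Step 2: test functions.** Let $\mathcal R_l$ be the set of strong two-scale $L^2$ limits of $(v_\varepsilon,\varepsilon^{l/2}\nabla v_\varepsilon)$, with $v_\varepsilon\in H^1(V_\varepsilon)$. It is a linear space, and it is closed by a diagonal argument. We claim that $\mathcal W_l\subset\mathcal R_l$.

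The functions $\phi^\varepsilon$ and $\phi_0+\varepsilon\phi^\varepsilon$ show that the smooth pairs belong to $\mathcal R_l$. This settles case (ii).

In case (i), the limit cells may have slits, so the smooth pairs need not be dense. For $\phi\in C_c^\infty(\Omega\times\mathbb T)$, put
$$w_\varepsilon=\phi^\varepsilon\circ\psi_\varepsilon^{-1},\qquad w=\phi\circ\Theta^{-1}.$$
Then $w_\varepsilon\overset{2}{\to}w$ and $|w_\varepsilon|+\varepsilon|\nabla w_\varepsilon|\le C$. The scaled gradients may converge only weakly, so we smooth them away from the boundary. Let $d_\varepsilon=\varepsilon^{-1}\operatorname{dist}(\cdot,\mathbb R^N\setminus V_\varepsilon)$. For $\delta>0$, set
$$\sigma=\min\{1,(d_\varepsilon/\delta-2)_+\},\qquad w_\varepsilon^\delta=w_\varepsilon+\sigma\,(\rho_{\varepsilon\delta}*w_\varepsilon-w_\varepsilon).$$
On $\{d_\varepsilon>\delta\}$, we have $|\rho_{\varepsilon\delta}*w_\varepsilon-w_\varepsilon|\le C\delta$ and $\varepsilon|\nabla(\rho_{\varepsilon\delta}*w_\varepsilon)|\le C$. Also $\varepsilon|\nabla\sigma|\le1/\delta$. Hence, with $C$ independent of $\delta$,
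$$|w_\varepsilon^\delta-w_\varepsilon|\le C\delta,\qquad\varepsilon|\nabla w_\varepsilon^\delta|\le C. \tag{12}$$

On $\{d_\varepsilon>3\delta\}$, the field $\varepsilon\nabla w_\varepsilon^\delta$ equals $h_\varepsilon:=\varepsilon\nabla(\rho_{\varepsilon\delta}*w_\varepsilon)$. For fixed $\delta$,
$$T_\varepsilon h_\varepsilon=\nabla\rho_\delta*_yT_\varepsilon w_\varepsilon\longrightarrow\nabla\rho_\delta*_yw\quad\text{in }L^2 .$$
As $\delta\to0$, the right side tends to $\nabla_yw$ a.e. on $Q$.

The remaining layer is small. Lemma 4(a) gives $\operatorname{dist}(\psi_\varepsilon(x),\mathbb R^N\setminus V_\varepsilon)\ge L^{-1}\operatorname{dist}(x,\mathbb R^N\setminus U_\varepsilon)$. Therefore
$$\limsup_{\varepsilon\to0}|V_\varepsilon\cap\{d_\varepsilon\le3\delta\}|\le L^N|\Omega|\,\big|\{y\in Y\cap E:\operatorname{dist}(y,\mathbb R^N\setminus E)\le3L\delta\}\big|,$$
which tends to zero with $\delta$.

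For $\delta(\varepsilon)\to0$ slowly enough, the functions $\tilde w_\varepsilon=w_\varepsilon^{\delta(\varepsilon)}$ thus satisfy $(\tilde w_\varepsilon,\varepsilon\nabla\tilde w_\varepsilon)\overset{m}{\to}(w,\nabla_yw)$. By (12), the convergence is strong in $L^2$. Using $\tilde w_\varepsilon$ and $\varepsilon\tilde w_\varepsilon$, we obtain
$$(w,\nabla_yw)\in\mathcal R_2,\qquad(0,\nabla_yw)\in\mathcal R_0. \tag{13}$$

Since $E$ is Lipschitz, $C_c^\infty(\Omega\times\mathbb T)$ is dense in $L^2(\Omega;H^1(Y^*))$. By the bounds in Lemma 5, composition with $\Theta$ identifies this space with $\mathcal W_2$. This proves the claim for $l=2$.

For $l=0$, let $(v_0,\zeta)\in\mathcal W_0$, with $\zeta=\nabla v_0+\nabla_yv_1$. Then
$$(D_y\theta)^\top\zeta\circ\Theta=\nabla v_0+\nabla_y\big(v_1\circ\Theta+\check\psi_0\cdot\nabla v_0\big).$$
By (11) and $|Y_x^*|\ge L^{-N}|Y^*|$, we get $v_0\in H^1(\Omega)$. As $\Omega$ is Lipschitz, $(v_0,\nabla v_0)$ is a limit of smooth pairs. By Poincaré's inequality on $Y^*$, the function $v_1\circ\Theta$, normalised to have mean zero, belongs to $L^2(\Omega;H^1(Y^*))$. So (13) and density give $(0,\nabla_yv_1)\in\mathcal R_0$. The claim follows.

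**Step 3: the limit.** Given $(v,\zeta)\in\mathcal W_l$, test (2) with a sequence supplied by Step 2. Passing to the limit gives (3). The matrix $A$ is coercive on $Q$, so (3) has at most one solution. Hence the whole sequence converges.

Suppose that $f_\varepsilon\overset{2}{\to}f$. Choose $v_\varepsilon$ with $(v_\varepsilon,\varepsilon^{l/2}\nabla v_\varepsilon)\overset{2}{\to}(u,\xi)$, and put $r_\varepsilon=u_\varepsilon-v_\varepsilon$. If $\mathfrak a_\varepsilon$ denotes the bilinear form in (2), then
$$\mathfrak a_\varepsilon(r_\varepsilon,r_\varepsilon)=\int f_\varepsilon r_\varepsilon-\mathfrak a_\varepsilon(v_\varepsilon,r_\varepsilon)\to0 ,$$
since each term pairs a strongly convergent sequence with a weakly null one. Coercivity gives strong convergence. The failure at $s=1$ is Example C. ∎

## 6. Examples

### A. The classes in Theorem 1(b) are different

Let $N\ge2$ and
$$\psi_\varepsilon(x)=x+\tfrac12\varepsilon^2\sin(x_j/\varepsilon^2)\,e_1 .$$
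These maps are uniform and satisfy (P) with $\theta(x,y)=y$. By the Riemann–Lebesgue lemma, $\cos(x_j/\varepsilon^2)$ on $U_\varepsilon$ converges weakly two-scale to $0$, and its square to $\frac12\chi_{\hat Q}$. So it does not converge strongly.

For $j=1$, properties (S), (LG) and (G) hold, but (W) fails. For $j=2$, we have $J_\varepsilon=1$, so (W) holds, but (SG) fails. Neither sequence is covered by [W1].

### B. Vanishing grains and clogging pores

Let $N=2$, $\Omega=(-1,1)^2$ and $\varepsilon=1/n$. Let $c$ be the centre of $Y$, put $t=|y-c|_\infty$, and let $E$ be the periodic extension of $\{t>1/4\}$. For $0<\tau\le1/2$, define
$$\vartheta^\tau(y)=c+\frac{h_\tau(t)}t\,(y-c),\qquad h_\tau(t)=\tfrac12-4\tau\big(\tfrac12-t\big).$$
This map fixes the cell boundary. Its image is the cell minus a square grain of half-side $1/2-\tau$. The channels between grains have width $2\tau$, and the porosity is $4\tau(1-\tau)$. For $\tau=1/2$, the grain is a single point.

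We have $|D\vartheta^\tau|\le C$. Also $\det D\vartheta^\tau=4\tau h_\tau(t)/t$ is comparable to $\tau$ on compact subsets of $E$, uniformly in $\tau$.

For a cellwise constant function $\tau_\varepsilon$, put
$$\psi_\varepsilon(x)=x_\varepsilon+\varepsilon\,\vartheta^{\tau_\varepsilon(x)}\big((x-x_\varepsilon)/\varepsilon\big).$$
If $\tau_\varepsilon\to\tau>0$ a.e., this sequence is tight and satisfies (P), with $\theta_x=\vartheta^{\tau(x)}$. The moment bound in Theorem 3(ii) holds if $\int_\Omega\tau_\varepsilon^{-s}\le C$.

Now take
$$\tau(x)=\min\{\tfrac12,|x_1|^\gamma\},\qquad0<\gamma<1,$$
and let $\tau_\varepsilon$ take the values of $\tau$ at the cell centres. The grains vanish on an open set, and the pores close along $\{x_1=0\}$. The moment bound holds for $1<s<1/\gamma$.

We verify the density assumption. Each $Y_x^*$ is a Lipschitz domain or a punctured torus, and a point in the plane has zero capacity. So $C^\infty(\mathbb T)$ is dense in $H^1(Y_x^*)$, and its gradients are dense among the square-integrable gradients on $Y_x^*$.

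Given an element of $\mathcal W_2$, subtract its orthogonal projection onto the closure of the smooth pairs. Test the remainder with $\phi=a(x)\beta(y)$, for $\beta$ in a countable $C^1$-dense subset of $C^\infty(\mathbb T)$. It follows that the remainder vanishes on almost every fibre. This proves density in $\mathcal W_2$. The same argument shows that every pair $(0,\nabla_yv_1)\in\mathcal W_0$ is a limit of pairs $(0,\nabla_y\phi)$.

For a general $(v_0,\zeta)\in\mathcal W_0$, integration along the straight channels gives
$$2\tau(x)|\nabla v_0(x)|^2\le\int_{Y_x^*}|\zeta|^2dy .$$
Since $2\tau\le|Y_x^*|\le4\tau$, both $v_0$ and $\nabla v_0$ belong to $L^2(\Omega,\tau\,dx)$. The function $\tau$ is a Muckenhoupt $A_2$ weight. It is independent of $x_2$ and constant near $x_1=\pm1$. Even reflection across the sides of $\Omega$, followed by a cut-off and mollification, therefore approximates $v_0$ in the weighted $H^1$ norm. So $(v_0,\nabla v_0)$ is a limit of smooth pairs, and density in $\mathcal W_0$ follows.

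Thus Theorem 3 applies for both $l=0$ and $l=2$. No choice of reference cell and transformations brings these domains within [W1], because uniformity and (P) force $|Y_x^*|\ge L^{-N}|Y^*|$.

### C. The exponent $s>1$ is sharp

In the construction of Example B, fix $0<\kappa<1/2$. Let $\tau_\varepsilon=\kappa\varepsilon$ for $|x_1|<\varepsilon$, and $\tau_\varepsilon=1/2$ elsewhere. Then $\int_\Omega\tau_\varepsilon^{-1}$ is bounded, and every limit cell is a punctured torus. All hypotheses of Theorem 3(ii) hold, except that $s=1$.

Take $l=0$, $A_\varepsilon=I$ and $f_\varepsilon=\operatorname{sign}x_1$ on $V_\varepsilon$. Then (3) is the Neumann problem $-\Delta u+u=f:=\operatorname{sign}x_1$ in $\Omega$. Since $f\notin H^1(\Omega)$, the number $c_0=\|u-f\|^2_{L^2(\Omega)}$ is positive. It does not depend on $\kappa$.

The solution $u_\varepsilon$ minimises $\int_{V_\varepsilon}|\nabla v|^2+|v-f|^2$. Compare it with $v=\max\{-1,\min\{1,x_1/\varepsilon\}\}$. Since $|V_\varepsilon\cap\{|x_1|<\varepsilon\}|\le16\kappa\varepsilon^2$, we obtain
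$$\|u_\varepsilon-f\|^2_{L^2(V_\varepsilon)}\le16\kappa(1+\varepsilon^2).$$
If $16\kappa<c_0$, weak lower semicontinuity shows that $u_\varepsilon$ does not converge weakly two-scale to $u$.
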